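\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}^f(\omega)}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}
\newcommand{\g}{\mathfrak g}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Affine and cyclotomic Brauer categories]{A short proof of the basis theorems for\\ affine and cyclotomic Brauer categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

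\begin{abstract}
Let $\kappa$ be a commutative ring in which $2$ is a unit. Rui and Song found bases for the morphism spaces of the affine Brauer category over $\kappa$. They also proved that the expected diagrams are bases in a cyclotomic quotient $\CB$ exactly when $\omega$ is $\bu$-admissible. We give a short proof of both theorems. One Gram determinant, whose leading coefficient is essentially a power of a Vandermonde determinant, reduces linear independence to a statement about endomorphisms of the unit object. The necessity of $\bu$-admissibility is read off from one identity on two strands. Neither category $\mathcal O$ nor any result on Nazarov--Wenzl algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

We work over a commutative ring $\kappa$ in which $2$ is a unit. Categories and functors are $\kappa$-linear, monoidal categories are strict, and $\N=\{0,1,2,\dots\}$.

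The affine Brauer category $\AB$ and its cyclotomic quotients $\CB$ were introduced by Rui and Song \cite{RS}, whose main results are bases for their morphism spaces. These bases identify the Nazarov--Wenzl algebras of \cite{Na,AMR} with endomorphism algebras, and they are an input to recent work on categorification \cite{BSW,GRS}. Our purpose is to prove the basis theorems by a short argument. We begin with the statements, keeping the letters B and C that they have in \cite{RS}.

The objects of $\AB$ are the elements of $\N$, with $m\otimes s=m+s$. We write $1_m$ for the identity of $m$, abbreviate $1_1$ to $1$, and denote composition by juxtaposition.

\begin{Defn}[{\cite{RS}}]
The \emph{affine Brauer category} $\AB$ is the monoidal category with generating morphisms $U\colon0\to2$, $A\colon2\to0$, $S\colon2\to2$, $X\colon1\to1$ and the following relations, in which $x_1=X\otimes1$ and $x_2=1\otimes X$:
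\begin{gather}
S^2=1_2,\qquad (S\otimes1)(1\otimes S)(S\otimes1)=(1\otimes S)(S\otimes1)(1\otimes S),\label{r1}\\
(1\otimes A)(U\otimes1)=1=(A\otimes1)(1\otimes U),\label{r2}\\
SU=U,\qquad AS=A,\label{r3}\\
(A\otimes1)(1\otimes S)=(1\otimes A)(S\otimes1),\qquad (S\otimes1)(1\otimes U)=(1\otimes S)(U\otimes1),\label{r4}\\
x_1S-Sx_2=UA-1_2,\label{r5}\\
(1\otimes A)(1\otimes X\otimes1)(U\otimes1)=-X=(A\otimes1)(1\otimes X\otimes1)(1\otimes U).\label{r6}
\end{gather}
\end{Defn}

The symbols $\Hom$ and $\End$ without a subscript refer to $\AB$. The generators $U,A,S,X$ are pictured as a cup, a cap, a crossing and a dot, and pictures are read upwards. A \emph{diagram} is a formal composite of morphisms $1_i\otimes g\otimes1_j$, where $g$ is a generator. Its closed components are called \emph{loops}. Its other components are called \emph{strands}, and they define a perfect \emph{matching} of the endpoints. The \emph{degree} $\deg d$ of a diagram $d$ is its number of dots. Two diagrams are \emph{equivalent} if they have the same matching, the same number of dots on corresponding strands, and, for every $k$, the same number of loops with $k$ dots.

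Apart from the Poincar\'e--Birkhoff--Witt theorem, the only result that we quote is the presentation of the ordinary Brauer category. It concerns diagrams without dots.

\begin{THEOREM}[{Lehrer--Zhang \cite[Theorem~2.6]{LZ}}]\label{thmA}
Let $K$ be a commutative ring and $\delta\in K$. The $K$-linear monoidal category generated by $U,A,S$, subject to \eqref{r1}--\eqref{r4} and $AU=\delta$, is the category of Brauer diagrams with loop parameter $\delta$. In particular, equivalent undotted diagrams are equal in it.
\end{THEOREM}

By the interchange law, the ring $\End(0)$ is commutative, each $\Hom(m,s)$ is a module over it via $zg=z\otimes g$, and composition is bilinear for this action. The ring $\End(0)$ contains the \emph{bubbles}
\[
\Delta_k=Ax_1^kU,\qquad k\in\N.
\]
A \emph{transversal} $\D_{m,s}$ is a set consisting of one diagram from each equivalence class of loop-free diagrams $m\to s$.

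\begin{THEOREM}\label{thmB}
The ring $\End(0)$ is the polynomial algebra $\kappa[\Delta_0,\Delta_2,\Delta_4,\dots]$. For all $m,s\in\N$, every transversal $\D_{m,s}$ is a basis of $\Hom(m,s)$ over $\End(0)$.
\end{THEOREM}

One obtains a transversal by taking undotted loop-free diagrams and placing dots only at the top end of each vertical strand, the right end of each cup and the left end of each cap. Its products with monomials in the even bubbles are the \emph{normally ordered} diagrams of \cite{RS}. Equivalent normally ordered diagrams are equal by Lemma~\ref{undotted} below. Thus Theorem~\ref{thmB} contains \cite[Theorem~B]{RS}.

Now fix $a\ge1$, parameters $\bu=(u_1,\dots,u_a)\in\kappa^a$, and a sequence $\omega=(\omega_k)_{k\in\N}$ in $\kappa$. Put
\[
f(t)=\prod_{i=1}^a(t-u_i)=\sum_{i=0}^ab_it^i,\qquad \varepsilon=(-1)^a,\qquad W_\omega(u)=u-\tfrac12+\sum_{k\ge0}\omega_ku^{-k}.
\]

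\begin{Defn}[{\cite{RS}}]
Let $J$ be the right tensor ideal of $\AB$ generated by $f(X)$ and the elements $\Delta_k-\omega_k$, $k\in\N$. Explicitly, $J$ is spanned by the morphisms $h(g\otimes1_n)h'$, where $g$ is one of these generators. The \emph{cyclotomic Brauer category} is $\CB=\AB/J$.
\end{Defn}

\begin{Defn}[{\cite{AMR}}]
The sequence $\omega$ is \emph{$\bu$-admissible} if
\begin{equation}\label{adm}
W_\omega(u)=\Bigl(u-\frac\varepsilon2\Bigr)\prod_{i=1}^a\frac{u+u_i}{u-u_i},
\qquad\text{that is,}\qquad
f(u)W_\omega(u)=\bigl(\varepsilon u-\tfrac12\bigr)f(-u).
\end{equation}
\end{Defn}

Each $\bu$ has exactly one $\bu$-admissible sequence, and its terms are polynomials in $u_1,\dots,u_a$ over $\Zh$. Let $\D^a_{m,s}$ consist of the diagrams in $\D_{m,s}$ with fewer than $a$ dots on each strand. This set has $a^r(2r-1)!!$ elements if $m+s=2r$, and is empty if $m+s$ is odd.

\begin{THEOREM}\label{thmC}
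The following conditions are equivalent.
\begin{enumerate}
\item The sequence $\omega$ is $\bu$-admissible.
\item For all $m,s\in\N$ and every transversal, $\D^a_{m,s}$ is a $\kappa$-basis of $\Hom_{\CB}(m,s)$.
\item For some $m,s$ with $m+s=2r>0$, the $\kappa$-module $\Hom_{\CB}(m,s)$ is free of rank $a^r(2r-1)!!$.
\end{enumerate}
\end{THEOREM}

For the normally ordered transversal, the equivalence of (1) and (2) is \cite[Theorem~C]{RS}. The standing assumption of weak admissibility made there is not needed. We do not revisit the applications to Schur--Weyl duality and decomposition numbers given in \cite[\S5]{RS}.

In \cite{RS}, linear independence is proved by evaluating all the basis diagrams on modules for classical Lie algebras. Theorem~\ref{thmB} uses a generic Verma module. Theorem~\ref{thmC} uses parabolic Verma modules: Verma flags determine $f$, central characters determine $\omega$, a distinguished coefficient is followed through each diagram, and a density argument reaches general parameters. The converse is deduced from \cite{AMR,Go}. Barbier and Schelstraete \cite{BS} recently gave another proof of the affine theorem, by developing a rewriting theory and checking a list of critical branchings. Savage and Webster \cite{SW} gave a direct derivation of the admissibility condition, and used \cite[Theorem~C]{RS} to treat the remaining parameters.

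In our proof a representation is needed for one fact only, the algebraic independence of the even bubbles. It then takes a few lines to see that $\End_{\CB}(0)=\kappa$ for $\bu$-admissible $\omega$. So a linear relation among diagrams can be tested by closing the diagrams up, and it suffices to show that the resulting Gram determinant is nonzero for one choice of parameters. The same determinant proves both theorems.

The use of such a determinant comes from the theory of BMW algebras; see Morton and Wassermann \cite[\S4]{MW}. In the cyclotomic BMW setting, Goodman and Hauschild Mosley \cite{GH} showed that closed tangles form a free module of rank one under weak admissibility. Wilcox and Yu \cite{WY} proved freeness of those algebras from a nondegenerate Markov trace, by comparison with cyclotomic Brauer algebras. This is the closest precedent for our argument. In $\AB$ there is no deformation parameter whose specialization removes the right side of \eqref{r5}. Our replacement for it is the substitution $u_i=L+c_iT$ of Section~\ref{sec:gram}, in which powers of $T$ count dots and powers of $L$ count loops. The filtration by dots is used as in \cite{BCNR,RS}, and the calculations with generating functions are adapted from \cite{Na,SW}.

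The paper is arranged as follows. Section~\ref{sec:span} contains the identity on two strands and the spanning statements. Section~\ref{sec:so} determines $\End(0)$. In Section~\ref{sec:gram} we study the Gram determinant and prove Theorem~\ref{thmB}. Theorem~\ref{thmC} is proved in Section~\ref{sec:cyc}.

\section{Relations and spanning sets}\label{sec:span}

Let $U_m\colon0\to2m$ and $A_m\colon2m\to0$ consist of $m$ nested cups and caps. By \eqref{r2}, the map
\begin{equation}\label{bend}
\Hom(m,s)\longrightarrow\Hom(0,s+m),\qquad g\longmapsto(g\otimes1_m)U_m,
\end{equation}
is an isomorphism of $\End(0)$-modules, with inverse $g\mapsto(1_s\otimes A_m)(g\otimes1_m)$. Both maps preserve $J$. Moreover, \eqref{bend} takes transversals to transversals and keeps the number of dots on each strand. Hence it is enough to prove the assertions on bases for $m=0$. We may also take $s=2r$, since there are no diagrams when $m+s$ is odd.

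Similarly, \eqref{r2} shows that $g\mapsto(1\otimes A)(g\otimes1)$ and $g\mapsto(A\otimes1)(1\otimes g)$ are bijections $\Hom(0,2)\to\End(1)$. They carry the equation
\begin{equation}\label{r6'}
(x_1+x_2)U=0
\end{equation}
to the two equations in \eqref{r6}. So \eqref{r6'} may replace \eqref{r6} in the definition of $\AB$.

\begin{Lemma}\label{undotted}
Equivalent undotted diagrams are equal in $\AB$.
\end{Lemma}

\begin{proof}
By \eqref{r1} and \eqref{r4},
\[
1\otimes A=(A\otimes1)(1\otimes S)(S\otimes1),\qquad 1\otimes U=(S\otimes1)(1\otimes S)(U\otimes1).
\]
Composing these gives $1\otimes\Delta_0=\Delta_0\otimes1$. Therefore $\AB$ is a $\kappa[\delta]$-linear monoidal category in which $\delta$ acts as $\Delta_0=AU$. Apply Theorem~\ref{thmA} with $K=\kappa[\delta]$.
\end{proof}

In particular, every permutation of $n$ points defines an element of $\End(n)$. Next put
\[
Y_k=x_1^kU,\qquad y(u)=\sum_{k\ge0}Y_ku^{-k}=u(u-x_1)^{-1}U,\qquad W(u)=u-\tfrac12+\sum_{k\ge0}\Delta_ku^{-k}.
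\]
All series are formal Laurent series in $u^{-1}$. Note that $Ay(u)=W(u)-u+\frac12$.

\begin{Lemma}\label{key}
In $\AB$ we have
\begin{equation}\label{main}
\bigl(uS+\tfrac12\bigr)\,y(u)=W(u)\,y(-u).
\end{equation}
Consequently,
\begin{gather}
SY_k\in(-1)^kY_k+\sum_{j<k}\End(0)\,Y_j\qquad(k\in\N),\label{tri}\\
W(u)W(-u)=\tfrac14-u^2,\label{ww}\\
2\Delta_k=-\Delta_{k-1}+\sum_{i+j=k-1}(-1)^i\Delta_i\Delta_j\qquad(k\text{ odd}).\label{odd}
\end{gather}
\end{Lemma}

\begin{proof}
Conjugating \eqref{r5} by $S$ gives $Sx_1=x_2S+UA-1_2$. Applying $S$ to $(u-x_1)y(u)=uU$, we obtain
\[
(u-x_2)Sy(u)=uU+UAy(u)-y(u)=\bigl(W(u)+\tfrac12\bigr)U-y(u).
\]
Since $x_1$ and $x_2$ commute, \eqref{r6'} shows that $x_2$ acts as $-x_1$ on every $Y_k$. Hence
\[
u(u-x_2)^{-1}U=y(-u),\qquad u(u-x_2)^{-1}y(u)=\frac{u^2}{(u+x_1)(u-x_1)}\,U=\frac{y(u)+y(-u)}2.
\]
Applying $u(u-x_2)^{-1}$ to the preceding equation now gives \eqref{main}. The coefficient of $u^{1-k}$ in \eqref{main} gives \eqref{tri}. Applying $A$ to \eqref{main} gives
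\[
\bigl(u+\tfrac12\bigr)\bigl(W(u)-u+\tfrac12\bigr)=W(u)\bigl(W(-u)+u+\tfrac12\bigr),
\]
which is \eqref{ww}. Finally, \eqref{odd} is the coefficient of $u^{1-k}$ in \eqref{ww}.
\end{proof}

In each morphism space, let $F_k$ be the $\kappa$-span of the diagrams of degree at most $k$, and let $F_{-1}=0$.

\begin{Lemma}\label{lead}
If $d$ and $d'$ are equivalent diagrams of degree $k$, then $d\equiv\pm d'\pmod{F_{k-1}}$.
\end{Lemma}

\begin{proof}
The filtration is compatible with composition and tensor product, so we may work in the associated graded monoidal category $\gr\AB$. There $x_1S=Sx_2$ and $x_2S=Sx_1$. Together with Lemma~\ref{undotted}, this shows that the permutations $i+j\to j+i$ exchanging two blocks are natural for all the generators. So $\gr\AB$ is symmetric monoidal. In it we have
\[
X=(1\otimes A)(Y_1\otimes1),\qquad SY_1=-Y_1.
\]

Suppose $d\colon m\to s$. Substitute the first formula for each dot of $d$, and use naturality to pull the $k$ copies of $Y_1$ to the lower right corner. This gives
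\[
d=b\,(1_m\otimes Y_1^{\otimes k}),
\]
where $b\colon m+2k\to s$ is undotted. The matching of $b$ is found by cutting $d$ at every dot, each cut producing a pair of new endpoints. The loops of $b$ correspond to the undotted loops of $d$. Write $d'=b'(1_m\otimes Y_1^{\otimes k})$ in the same way.

As $d$ and $d'$ are equivalent, we can match their components, and then match the cuts in order along each component. Hence $b'$ is equivalent to $b(1_m\otimes w)$ for a permutation $w$ of the $2k$ new endpoints that maps pairs to pairs. By Lemma~\ref{undotted}, $b'=b(1_m\otimes w)$. Permuting the pairs fixes $Y_1^{\otimes k}$, and exchanging the two points of a pair negates it. So $wY_1^{\otimes k}=\pm Y_1^{\otimes k}$, and $d'=\pm d$ in $\gr\AB$.
\end{proof}

\begin{Prop}\label{span}
Let $\D_{m,s}$ be a transversal.
\begin{enumerate}
\item The submodule $F_k$ of $\Hom(m,s)$ is spanned over $\kappa$ by the diagrams $zd$ of degree at most $k$, where $z$ is a monomial in $\Delta_0,\Delta_2,\dots$ and $d\in\D_{m,s}$.
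\item For any $\omega$, the set $\D^a_{m,s}$ spans $\Hom_{\CB}(m,s)$ over $\kappa$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma~\ref{lead}, a diagram of degree $k$ is congruent modulo $F_{k-1}$ to $\pm\Delta_{k_1}\cdots\Delta_{k_l}d$ for some $d\in\D_{m,s}$. If some $k_i$ is odd, this product lies in $F_{k-1}$ by \eqref{odd}. Induction on $k$ proves (1).

In $\CB$ the bubbles act by scalars. So the image of $F_k$ is spanned by the $d\in\D_{m,s}$ of degree at most $k$. Suppose that a strand of $d$ has at least $a$ dots. Place $a$ of them next to an endpoint, and conjugate them by a permutation taking that endpoint to the first position. This shows that $d$ is equivalent to a diagram $h(X^a\otimes1_n)h'$. Since $f(X)\otimes1_n\in J$, Lemma~\ref{lead} gives $d\in F_{\deg d-1}+J$. Induction on the degree proves (2).
\end{proof}

\section{Bubbles and orthogonal Lie algebras}\label{sec:so}

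The relations of $\AB$ have integer coefficients. Hence the category over $\kappa$ is obtained from the category over $\Zh$ by extension of scalars. The action in the next proof is the standard one (see \cite{DRV} and \cite[\S3]{RS}); we include its verification.

\begin{Prop}\label{bubbles}
The ring $\End(0)$ is the polynomial algebra $\kappa[\Delta_0,\Delta_2,\Delta_4,\dots]$.
\end{Prop}

\begin{proof}
We may assume $\kappa=\Zh$. By Proposition~\ref{span}(1), only algebraic independence has to be proved.

Let $N=2n$, and let $V=\Q^N$ have orthonormal basis $v_1,\dots,v_N$ and matrix units $E_{ij}$. The Lie algebra $\g=\mathfrak{so}_N(\Q)$ is spanned by the elements $F_{ij}=E_{ij}-E_{ji}$. Put
\[
\Omega=\sum_{i,j}F_{ij}\otimes E_{ji}\in\mathbf U(\g)\otimes\End_\Q(V),\qquad c=\frac{N-1}2.
\]
For any $\g$-module $M$, the element $\Omega$ acts on $M\otimes V$ as the invariant tensor $\frac12\sum F_{ij}\otimes F_{ji}$. It is therefore a $\g$-endomorphism, natural in $M$.

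We let $\AB$ act on the category of $\g$-modules, the object $1$ acting by $-\otimes V$. The morphisms $U$, $A$, $S$ act by the vector $\sum_iv_i\otimes v_i$, the bilinear form and the flip, and $X$ acts by $\Omega+c$. Relations \eqref{r1}--\eqref{r4} are immediate. On $V\otimes V$ we have $\Omega=\sum_{i,j}(E_{ij}-E_{ji})\otimes E_{ji}=S-UA$. Numbering the factors of $M\otimes V\otimes V$ by $0,1,2$, we get
\[
x_1=\Omega_{01}+c,\qquad x_2=\Omega_{02}+\Omega_{12}+c=Sx_1S+S-UA.
\]
Multiplying the second formula by $S$ on the left gives \eqref{r5}. Since $\sum_iv_i\otimes v_i$ is invariant, $(\Omega_{01}+\Omega_{02})U=0$. Hence $(x_1+x_2)U=(1-N+2c)U=0$, which is \eqref{r6'}. So the action is well defined.

The bubble $\Delta_k$ acts on $M=\mathbf U(\g)$ as left multiplication by $z_k=(\mathrm{id}\otimes\tr)\bigl((\Omega+c)^k\bigr)$. We have $z_0=N$. The element $z_k$ has filtration degree at most $k$. Its symbol of degree $k$ in $\gr\mathbf U(\g)=\Q[F_{ij}:i<j]$ is $\tr F^k$, where $F$ is the skew-symmetric matrix $(F_{ij})$. Specialize $F_{2i-1,2i}$ to an indeterminate $t_i$, and the other variables to $0$. Then $\tr F^{2k}$ becomes $2(-1)^k(t_1^{2k}+\dots+t_n^{2k})$. For $1\le k\le n$ these power sums are algebraically independent. Hence so are the commuting elements $z_2,z_4,\dots,z_{2n}$, since a relation among them would give one among their symbols.

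Now suppose $P(\Delta_0,\Delta_2,\dots,\Delta_{2l})=0$ for a polynomial $P$. For every $n>l$ we get $P(2n,z_2,\dots,z_{2l})=0$. So $P$ becomes the zero polynomial when its first variable is set to $2n$. This holds for infinitely many $n$, whence $P=0$.
\end{proof}

\begin{Cor}\label{chi}
If $\omega$ is $\bu$-admissible, there is a $\kappa$-algebra homomorphism $\chi_\omega\colon\End(0)\to\kappa$ with $\chi_\omega(\Delta_k)=\omega_k$ for all $k\in\N$.
\end{Cor}

\begin{proof}
Define $\chi_\omega$ on the even bubbles by Proposition~\ref{bubbles}. By \eqref{adm}, $W_\omega(u)W_\omega(-u)=\frac14-u^2$. So $\omega$ satisfies the same recursion \eqref{odd} as the bubbles, and the claim for odd $k$ follows by induction.
\end{proof}

\section{A Gram determinant and the affine basis theorem}\label{sec:gram}

Fix $a\ge1$ and $r\ge1$. For each perfect matching $\pi$ of $2r$ points, choose a permutation $w_\pi$ such that $w_\pi U^{\otimes r}$ has matching $\pi$. Take $w_\pi$ to be the identity for the matching of $U^{\otimes r}$. For $\alpha\in\{0,\dots,a-1\}^r$, put
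\begin{equation}\label{std}
d_{\pi,\alpha}=w_\pi\,(Y_{\alpha_1}\otimes\dots\otimes Y_{\alpha_r}),\qquad
d^*_{\pi,\alpha}=(Ax_1^{\alpha_1}\otimes\dots\otimes Ax_1^{\alpha_r})\,w_\pi^{-1}.
\end{equation}
Let $\D_{0,2r}$ be any transversal, and write $\D^a=\D^a_{0,2r}$. Each $d\in\D^a$ is equivalent to exactly one $d_{\pi,\alpha}$, and we set $d^*=d^*_{\pi,\alpha}$. The \emph{Gram matrix} is
\[
G=(d^*e)_{d,e\in\D^a}.
\]
Its entries lie in $\End(0)$ and are defined over $\Zh$.

We evaluate $G$ at special parameters. Let $L$ and $T$ be indeterminates, and put
\begin{equation}\label{special}
c_i=2i-a-1,\qquad u_i=L+c_iT\in\Q[L,T]\qquad(1\le i\le a).
\end{equation}
The $c_i$ are distinct, and the set of them is stable under negation. Let $p_k=\sum_ic_i^k$, with $p_0=a$.

\begin{Lemma}\label{asym}
Let $\omega$ be the $\bu$-admissible sequence for \eqref{special}. Then $\omega_k$ has degree at most $k$ in $T$, and its coefficient of $T^k$ is $2p_kL+\frac12(1-\varepsilon)\delta_{k,0}$.
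\end{Lemma}

\begin{proof}
By the symmetry of the $c_i$, we have $\prod_i(u+u_i)=\prod_i(u-u_i+2L)$. Hence
\[
\prod_{i=1}^a\frac{u+u_i}{u-u_i}=\prod_{i=1}^a\Bigl(1+\frac{2L}{u-u_i}\Bigr)=:\sum_{k\ge0}q_ku^{-k},\qquad q_0=1.
\]
A product of $j\ge1$ of the fractions $2L/(u-u_i)$ contributes to $q_{k+1}$ a polynomial of degree at most $k+1-j$ in $T$. So $q_{k+1}$ has degree at most $k$ in $T$. Its coefficient of $T^k$ comes from the terms $2Lu_i^k$, and equals $2p_kL$. By \eqref{adm}, $\omega_k=q_{k+1}-\frac\varepsilon2q_k+\frac12\delta_{k,0}$, and the result follows.
\end{proof}

\begin{Prop}\label{gram}
Let $\kappa=\Q[L,T]$, and let $\omega$ be as in Lemma~\ref{asym}. Then $\chi_\omega(\det G)\ne0$.
\end{Prop}

\begin{proof}
We take leading coefficients, first in $T$ and then in $L$. All diagrams are regarded over $\Zh$, and $\chi_\omega$ is restricted accordingly.

By Proposition~\ref{span}(1) and Lemma~\ref{asym}, $\chi_\omega$ maps $F_k$ to polynomials of degree at most $k$ in $T$. Let $H_{d,e}\in\Q[L]$ be the coefficient of $T^{\deg d+\deg e}$ in $\chi_\omega(d^*e)$. Then $\det H$ is the coefficient of $T^{2\sum_d\deg d}$ in $\chi_\omega(\det G)$. So it suffices to prove $\det H\ne0$. By Lemma~\ref{lead}, replacing $e$ by an equivalent diagram changes its column of $H$ at most by a sign. We may therefore assume that $\D^a$ consists of the $d_{\pi,\alpha}$.

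Suppose that the closed diagram $d^*e$ has $l$ loops, carrying $k_1,\dots,k_l$ dots. By Lemma~\ref{lead}, it is congruent to $\pm\Delta_{k_1}\cdots\Delta_{k_l}$ modulo diagrams of lower degree. By Lemma~\ref{asym}, $H_{d,e}$ thus has degree at most $l$ in $L$. Every loop contains at least one of the $r$ strands of $e$. So $l\le r$, with equality only if $d$ and $e$ have the same matching. In that case \eqref{std} gives
\[
d^*_{\pi,\alpha}\,d_{\pi,\beta}=\Delta_{\alpha_1+\beta_1}\cdots\Delta_{\alpha_r+\beta_r},
\]
and the coefficient of $L^r$ in the corresponding entry of $H$ is $\prod_i2p_{\alpha_i+\beta_i}$.

It follows that $H=L^rH_0+(\text{lower powers of }L)$, where $H_0$ is block diagonal with one block for each matching. Each block is the Kronecker power $(2P)^{\otimes r}$ of twice the matrix $P=(p_{i+j})_{0\le i,j<a}$. Finally, $P$ is the product of the Vandermonde matrix of $c_1,\dots,c_a$ with its transpose, so
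\[
\det P=\prod_{i<j}(c_j-c_i)^2\ne0.
\]
Hence $\det H_0\ne0$, and so $\det H\neq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}}]
By Propositions~\ref{span} and~\ref{bubbles}, it remains to prove linear independence over $\End(0)$. By extension of scalars and \eqref{bend}, we may assume $\kappa=\Zh$ and $(m,s)=(0,2r)$ with $r\ge1$. A relation $\sum_ez_ee=0$ with $z_e\in\End(0)$ involves finitely many diagrams, and these lie in $\D^a$ for some $a$. Composing with each $d^*$ shows that $G$ annihilates the vector $(z_e)$. The ring $\End(0)$ is a domain by Proposition~\ref{bubbles}, and $\det G\ne0$ by Proposition~\ref{gram}. So every $z_e$ is zero.
\end{proof}

\section{The cyclotomic basis theorem}\label{sec:cyc}

\begin{Prop}\label{unit}
If $\omega$ is $\bu$-admissible, then $\chi_\omega$ induces an isomorphism $\End_{\CB}(0)\cong\kappa$.
\end{Prop}

\begin{proof}
By \eqref{adm},
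\[
f(u)\sum_{k\ge0}\omega_ku^{-k}=\bigl(\varepsilon u-\tfrac12\bigr)f(-u)-\bigl(u-\tfrac12\bigr)f(u).
\]
The right side is a polynomial with constant term zero. Taking the coefficient of $u^{-j}$ gives
\begin{equation}\label{rec}
\sum_{i=0}^ab_i\,\omega_{i+j}=0\qquad(j\in\N).
\end{equation}

The algebra $\End_{\CB}(0)$ is spanned by its identity, by Proposition~\ref{span}(2). So we only have to show that $\chi_\omega$ kills each element $h(g\otimes1_n)h'\in\End(0)$, where $g$ is a generator of $J$. If $g=\Delta_k-\omega_k$, this element is a multiple of $g$, and there is nothing more to prove.

Let $g=f(X)$. By \eqref{r2}, we have $h=A(1\otimes\tilde h)$, where $\tilde h=(1\otimes h)(U\otimes1_n)\colon n\to1$. Therefore
\[
h(f(X)\otimes1_n)h'=Af(x_1)v,\qquad\text{where }v=(1\otimes\tilde h)h'\in\Hom(0,2).
\]
The $Y_j$ form a transversal, so $v$ is an $\End(0)$-linear combination of them by Proposition~\ref{span}(1). Now $Af(x_1)Y_j=\sum_ib_i\Delta_{i+j}$, and $\chi_\omega$ kills this element by \eqref{rec}.
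\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}}]
(1)$\Rightarrow$(2). First let $\kappa=\Zh[u_1,\dots,u_a]$, where the $u_i$ are indeterminates. By \eqref{bend} and Propositions~\ref{span}(2) and~\ref{unit}, it suffices to show that $\D^a=\D^a_{0,2r}$ is linearly independent in $\CB$ for $r\ge1$. Suppose $\sum_{e\in\D^a}\lambda_ee=0$ with $\lambda_e\in\kappa$. Composing with each $d^*$ and using Proposition~\ref{unit}, we see that the matrix $\chi_\omega(G)$ annihilates the vector $(\lambda_e)$. Its determinant is nonzero, because it is nonzero after the specialization \eqref{special}, by Proposition~\ref{gram}. As $\kappa$ is a domain, every $\lambda_e$ is zero.

For arbitrary $\kappa$ and $\bu$, specializing the indeterminates to $\bu$ takes the generic polynomial and admissible sequence to $f$ and $\omega$. By its presentation, $\CB$ is then obtained from the generic category by extension of scalars. This preserves bases.

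\smallskip
(2)$\Rightarrow$(3). This follows from the cardinality of $\D^a_{m,s}$.

\smallskip
(3)$\Rightarrow$(1). We work in $\CB$. By \eqref{bend}, $\Hom_{\CB}(0,2r)$ is free of rank $a^r(2r-1)!!$. By Proposition~\ref{span}(2), it is spanned by the $d_{\pi,\alpha}$, whose number equals this rank. Since $\kappa$ is commutative, they form a basis. In particular, the morphisms $Y_j\otimes U^{\otimes(r-1)}$ with $j<a$ are linearly independent. As $J$ is a right tensor ideal, $Y_0,\dots,Y_{a-1}$ are linearly independent too. So they form a basis of $\Hom_{\CB}(0,2)$. Let $\varphi$ be the linear form giving the coefficient of $Y_{a-1}$.

Since $f(x_1)=0$, we have $f(u)y(u)=uQ(u)$, where
\[
Q(u)=\frac{f(u)-f(x_1)}{u-x_1}\,U\in Y_{a-1}+\sum_{j<a-1}\kappa[u]\,Y_j.
\]
Thus $\varphi(Q(u))=1$, and $\varphi(SQ(u))=(-1)^{a-1}=-\varepsilon$ by \eqref{tri}. Multiplying \eqref{main} by $u^{-1}f(u)f(-u)$ gives
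\[
f(-u)\bigl(uS+\tfrac12\bigr)Q(u)=-f(u)W_\omega(u)\,Q(-u).
\]
Applying $\varphi$, we obtain $f(u)W_\omega(u)=\bigl(\varepsilon u-\frac12\bigr)f(-u)$. This is \eqref{adm}.
\end{proof}

\begin{thebibliography}{BCNR}

\bibitem[AMR]{AMR} S.~Ariki, A.~Mathas and H.~Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.

\bibitem[BS]{BS} S.~Barbier and L.~Schelstraete, \emph{Monoidal Gr\"obner systems and categories of affine Brauer type}, arXiv:2609.25159.

\bibitem[BCNR]{BCNR} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, \emph{A basis theorem for the affine oriented Brauer category and its cyclotomic quotients}, Quantum Topol. \textbf{8} (2017), 75--112.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.

\bibitem[DRV]{DRV} Z.~Daugherty, A.~Ram and R.~Virk, \emph{Affine and degenerate affine BMW algebras: actions on tensor space}, Selecta Math. (N.S.) \textbf{19} (2013), 611--653.

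\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}, arXiv:2609.07018.

\bibitem[Go]{Go} F.~M.~Goodman, \emph{Admissibility conditions for degenerate cyclotomic BMW algebras}, arXiv:0905.4253.

\bibitem[GH]{GH} F.~M.~Goodman and H.~Hauschild Mosley, \emph{Cyclotomic Birman--Wenzl--Murakami algebras, I: Freeness and realization as tangle algebras}, arXiv:math/0612064.

\bibitem[LZ]{LZ} G.~I.~Lehrer and R.~B.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351; arXiv:1207.5889.

\bibitem[MW]{MW} H.~R.~Morton, \emph{A basis for the Birman--Wenzl algebra}, arXiv:1012.3116 (based on joint work with A.~J.~Wassermann).

\bibitem[Na]{Na} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.

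\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types $B,C,D$}, Math. Z. \textbf{293} (2019), 503--550.

\bibitem[SW]{SW} A.~Savage and B.~Webster, \emph{Bubbles in the affine Brauer and Kauffman categories}, arXiv:2408.07000.

\bibitem[WY]{WY} S.~Wilcox and S.~Yu, \emph{On the freeness of the cyclotomic BMW algebras: admissibility and an isomorphism with the cyclotomic Kauffman tangle algebras}, arXiv:0911.5284.

\end{thebibliography}

\end{document}
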